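\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calV}{\mathcal{V}}

\title[A short proof of the completely mixed fewnomial bounds]
      {A short proof of the fewnomial bounds for completely mixed polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof, with smaller constants, of the bounds of Bihan and Sottile for the
 numbers of positive and of real solutions to a system whose polynomials share only the
 constant monomial.
 The proof is a single induction, and it needs no Gale duality, compactification, or
 genericity of the exponents.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
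\section*{Introduction}

Khovanskii~\cite{Kh91} proved that the number of non-degenerate positive solutions to a
system of real polynomial equations
\begin{equation}\label{Eq:system}
   g_1(x_1,\dotsc,x_n)\ =\ \dotsb\ =\ g_n(x_1,\dotsc,x_n)\ =\ 0
\end{equation}
has a bound depending only on $n$ and on the number $l{+}n{+}1$ of monomials in the system.
Bihan and Sottile~\cite{BS07} lowered his bound to
\begin{equation}\label{Eq:unmixed}
   \tfrac{e^2+3}{4}\cdot 2^{\binom{l}{2}}n^l\,.
\end{equation}
With Bates~\cite{BBS}, they showed that replacing $e^2$ by $e^4$ gives a bound in the whole
real torus $(\R^\times)^n$, provided that the exponents affinely generate a subgroup of odd
index in $\Z^n$.
Recently, Bihan~\cite{Bi26} obtained bounds that take signs into account, and Wang and
Wang~\cite{WW26} reduced the constant in~\eqref{Eq:unmixed} to $\frac32$ for $n\geq 2$.

More can be said when the polynomials have different monomials.
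For example, two trinomials in two variables have at most five non-degenerate positive
solutions, by a theorem of Li, Rojas, and Wang~\cite{LRW03}.
The system~\eqref{Eq:system} is {\sl completely mixed} if each $g_i$ has a constant term and
$l_i{+}1$ other terms, and no non-constant monomial occurs in two of the $g_i$.
Then $l=l_1+\dotsb+l_n$.
For these systems, Bihan and Sottile~\cite{BS11} replaced the factor $n^l$ in the bounds
of~\cite{BBS,BS07} by a multinomial coefficient.
Our purpose is to give a simpler proof of their theorem.

A change of signs $x_i\mapsto\sigma_ix_i$, where $\sigma\in\{\pm1\}^n$, is {\sl trivial} if it
fixes every monomial of the system.
Such changes permute the solutions.

\begin{theorem}\label{T:main}
 A completely mixed system~\eqref{Eq:system} of real Laurent polynomials has at most
 \[
    10\cdot 2^{\binom{l}{2}}\tbinom{l}{l_1,\dotsc,l_n}
 \]
 non-degenerate solutions in $(\R^\times)^n$, up to trivial changes of signs.
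 It has at most
 \[
    \tfrac52\cdot 2^{\binom{l}{2}}\tbinom{l}{l_1,\dotsc,l_n}
 \]
 non-degenerate positive solutions, and this second bound also holds for real exponents.
\end{theorem}

If the exponents generate a subgroup of odd index $\rho$, then this subgroup contains
$\rho\Z^n$, so a trivial change of signs has $\sigma_i=\sigma_i^\rho=1$.
In that case the first bound counts all non-degenerate solutions in $(\R^\times)^n$.
The constants in~\cite[Theorem~1]{BS11} are $\frac{e^4+3}{4}>10$ and
$\frac{e^2+3}{4}>\frac52$, so Theorem~\ref{T:main} contains that result.

The proof in~\cite{BS11} passes to a Gale dual system with general exponents on the
complement of a normal crossings divisor in a product of projective spaces.
It constructs a sequence of perturbed Jacobians in general position, determines how the
resulting curves approach the faces of the divisor, and estimates a sum over all these faces.
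The case $l=2$ is taken from~\cite{LRW03}.
Gale duality and the analysis of faces also underlie the recent work~\cite{Bi26,WW26}.

We instead use one monomial from each polynomial as coordinates, and we turn the other $l$
monomials into independent real variables, one at a time.
Each step produces a curve, to which we apply Rolle's Theorem.
The unbounded branches of this curve are counted where they cross the walls of a large box.
On a wall one variable is constant, so this count is a smaller instance of the same problem,
and we never need to know how a branch behaves at infinity.
The new variables create new walls, but they also lower the degree of the Jacobian, and the
gain pays for the loss.
Besides Sard's Theorem and the classification of 1-manifolds~\cite{Mi}, the only result we
use beyond calculus is the multihomogeneous B\'ezout Theorem.

Several of these ingredients come from earlier work.
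Replacing a transcendental function by a variable and then applying Rolle's Theorem with a
regular value of the Jacobian is Khovanskii's method, as is the idea of counting unbounded
branches by slicing~\cite{Kh91}.
Lotz and Natarajan~\cite{LN26} give a recent account of his induction.
Khovanskii also observed, as reported in~\cite{BS11}, that the bounds of~\cite{BBS,BS07} can be
derived from the intersection of a toric variety with a linear space, which is our point of
view.
The grouping of the variables into blocks is from~\cite{BS11}, and the use of absolute values
to treat all real solutions is from~\cite{BBS}.
On the Gale dual side, Wang and Wang~\cite[\S4]{WW26} also release one monomial at a time, and
they use lowered Jacobian degrees which they attribute to Lai, Du, Duan, and Fang.
What we add is an inductive statement, Theorem~\ref{T:graph}, that accounts for the
unbounded branches as well as the Jacobians and is accurate enough to give these constants.

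%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monomial graphs for completely mixed polynomial systems}

We treat both bounds together.
Set $S:=\{1\}$ when counting positive solutions and $S:=\{\pm1\}$ when counting real
solutions, and let $T$ be $\R_>$ or $\R^\times$, respectively.

Consider three lists of variables $u=(u_1,\dotsc,u_p)$, $y=(y_1,\dotsc,y_k)$, and
$z=(z_1,\dotsc,z_q)$, any of which may be empty.
A {\sl monomial graph} is a set
\[
   M\ =\ \{(u,y,z)\in T^p\times\R^k\times\R^q \mid
           y_j/\mu_j(u)\in S\ \mbox{ for }j=1,\dotsc,k\}\,,
\]
where $\mu_j(u)=b_j|u_1|^{\alpha_{j,1}}\dotsb|u_p|^{\alpha_{j,p}}$ with $b_j>0$ and
$\alpha_{j,i}\in\R$.
This is a smooth manifold of dimension $m:=p+q$ and codimension $k$.
The functions $\log|u_i|$ and $z_j$ are coordinates on each of its connected components.
Two operations produce new monomial graphs.
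\begin{itemize}
 \item We may {\sl release} $y_k$, by dropping the condition $y_k/\mu_k(u)\in S$ and moving
       $y_k$ to the list $z$.
       This gives a monomial graph $M'\supset M$ of codimension $k{-}1$.
 \item We may {\sl fix} some $u_i$ at a value in $T$, or some $z_j$ at a value in $\R$, and
       delete this variable.
       The codimension is unchanged, and the powers of a fixed $|u_i|$ are absorbed into the
       constants $b_j$.
\end{itemize}
Given real polynomials $F=(F_1,\dotsc,F_m)$ in $(u,y,z)$, write $\calV_M(F)$ for the set of
{\sl non-degenerate} zeroes of $F$ on $M$.
These are the zeroes at which $F|_M$ has an invertible differential.

\subsection{Reduction to a linear system}

Write the polynomials of a completely mixed system as
\[
   g_i\ =\ a_i+a_{i,0}x^{w_{i,0}}+a_{i,1}x^{w_{i,1}}+\dotsb+a_{i,l_i}x^{w_{i,l_i}}\,,
\]
where all coefficients are non-zero.
When $S=\{1\}$, the exponents $w_{i,j}$ may be real vectors.

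\begin{lemma}\label{L:reduction}
 Suppose that~\eqref{Eq:system} has a non-degenerate solution in $T^n$.
 After renumbering the terms of each $g_i$, there is a monomial graph $M$ with $p=n$, $k=l$, and
 $q=0$ such that the non-degenerate solutions in $T^n$, taken up to trivial changes of signs,
 inject into $\calV_M(F_1,\dotsc,F_n)$, where
 \begin{equation}\label{Eq:linear}
    F_i\ :=\ a_i+a_{i,0}u_i+a_{i,1}y_{i,1}+\dotsb+a_{i,l_i}y_{i,l_i}\,.
 \end{equation}
\end{lemma}

\begin{proof}
 The $i$th row of the matrix $(x_r\,\partial g_i/\partial x_r)$ is
 $\sum_j a_{i,j}x^{w_{i,j}}w_{i,j}$.
 Its determinant is non-zero at a non-degenerate solution.
 By multilinearity, some choice of one exponent from each $g_i$ is a basis of $\R^n$.
 Renumber so that this basis is $w_{1,0},\dotsc,w_{n,0}$.

 For $j\geq1$, write $w_{i,j}=\sum_r\alpha_{i,j,r}w_{r,0}$, and let $M$ be defined by the
 functions $\mu_{i,j}(u):=\prod_r|u_r|^{\alpha_{i,j,r}}$.
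 The formulas $u_i=x^{w_{i,0}}$ and $y_{i,j}=x^{w_{i,j}}$ define a map $\Phi\colon T^n\to M$
 with $g_i=F_i\circ\Phi$.
 It is a local diffeomorphism, because $\log|x|\mapsto\log|u|$ is linear and invertible, so it
 preserves non-degeneracy.
 If $\Phi(x)=\Phi(x')$, then $\log|x|=\log|x'|$ and every monomial of the system has the same
 value at $x$ and $x'$.
 Thus $x$ and $x'$ differ by a trivial change of signs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:main}}

Suppose that the variables $(u,y,z)$ are partitioned into blocks of sizes
$n_1,\dotsc,n_b\geq0$.
The {\sl multidegree} of a polynomial $G$ is the linear form
\[
   \deg G\ :=\ d_1t_1+\dotsb+d_bt_b
\]
in indeterminates $t_1,\dotsc,t_b$, where $d_i$ is the degree of $G$ in the $i$th block.
Constants, including $0$, have multidegree $0$.
We compare linear forms coefficient by coefficient.
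For a polynomial $Q(t)$, let $\langle Q\rangle$ be its coefficient of
$t_1^{n_1}\dotsb t_b^{n_b}$.\medskip

\noindent{\bf Multihomogeneous B\'ezout Theorem} (see~\cite{MS87}){\bf .}
{\it A system of $m=n_1+\dotsb+n_b$ polynomials $F_1,\dotsc,F_m$ in these variables has at
most $\langle\,\prod_r\deg F_r\rangle$ isolated complex solutions.}\medskip

Set $c:=2|S|-1$, so that $c=1$ for positive solutions and $c=3$ for real solutions.
For $k\geq0$, define
\[
   B_k(s)\ :=\ \sum_{j=0}^k\tbinom{k}{j}\,c^{k-j}\,2^{\binom{j}{2}}s^j\,.
\]
Pascal's identity and $\binom{j+1}{2}=\binom{j}{2}+j$ give the recursion
\begin{equation}\label{Eq:recursion}
   B_0(s)\ =\ 1\,,\qquad B_k(s)\ =\ s\,B_{k-1}(2s)+c\,B_{k-1}(s)\,.
\end{equation}

\begin{theorem}\label{T:graph}
 Let $M$ be a monomial graph of dimension $m\geq1$ and codimension $k$, and let
 $F=(F_1,\dotsc,F_m)$ be real polynomials in $(u,y,z)$.
 Let $h$ be a linear form in $t_1,\dotsc,t_b$ and let $s\geq1$.
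 Suppose that
 \begin{enumerate}
  \item[(i)] each $y_j$ occurs in some $F_r$ of total degree $1$,
  \item[(ii)] $\deg(u_1\dotsb u_p)\leq h$, and $\deg y_j\leq h$ for each $j$, and
  \item[(iii)] $\deg F_1+\dotsb+\deg F_m\leq sh$.
 \end{enumerate}
 Then
 \[
    \#\calV_M(F)\ \leq\ B_k(s)\cdot\Bigl\langle h^k\prod_{r=1}^m\deg F_r\Bigr\rangle\,.
 \]
\end{theorem}

\begin{lemma}\label{L:estimate}
 For all $l\geq0$, the ratio $B_l(1)/2^{\binom{l}{2}}$ is at most $\frac52$ when $c=1$, and at
 most $10$ when $c=3$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 By Lemma~\ref{L:reduction}, we need only bound $\#\calV_M(F)$ for the linear
 system~\eqref{Eq:linear}.
 Take $n$ blocks, the $i$th consisting of $u_i,y_{i,1},\dotsc,y_{i,l_i}$.
 Then $\deg F_i=t_i$, and Theorem~\ref{T:graph} applies with $h=t_1+\dotsb+t_n$ and $s=1$.
 The coefficient of $t_1^{l_1+1}\dotsb t_n^{l_n+1}$ in $h^l\,t_1\dotsb t_n$ is
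 $\binom{l}{l_1,\dotsc,l_n}$, so
 \[
    \#\calV_M(F)\ \leq\ B_l(1)\cdot\tbinom{l}{l_1,\dotsc,l_n}\,.
 \]
 Both bounds now follow from Lemma~\ref{L:estimate}.
\end{proof}

The inductive step for Theorem~\ref{T:graph} is a form of the Khovanskii-Rolle Theorem.
For $R>1$, the {\sl walls} are the $2q+2|S|p$ polynomials
\[
   z_j-R\,,\quad z_j+R\,,\quad u_i-\sigma R\,,\quad u_i-\sigma R^{-1}
   \qquad(1\leq j\leq q,\ \ 1\leq i\leq p,\ \ \sigma\in S)\,.
\]
Here and below, $z_1,\dotsc,z_q$ are the $z$-variables of $M$, so there is no wall for $y_k$.

\begin{lemma}\label{L:Rolle}
 Let $M$ and $F$ be as in Theorem~$\ref{T:graph}$, with $k\geq1$, and let $M'$ be obtained by
 releasing $y_k$.
 Let $N$ be an integer with $1\leq N\leq\#\calV_M(F)$.
 After subtracting suitable constants from $F_1,\dotsc,F_m$, there are numbers $\varepsilon$ and
 $R>1$ and a polynomial $J$ such that
 \begin{equation}\label{Eq:degJ}
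    \deg J+\deg(z_1\dotsb z_q)\ \leq\ \deg F_1+\dotsb+\deg F_m
 \end{equation}
 and
 \begin{equation}\label{Eq:Rolle}
  \begin{split}
    N\ \leq\ \#\calV_{M'}(F,J-\varepsilon)
      \ &+\ (|S|-1)\cdot\#\calV_{M'}(F,y_k-\varepsilon)\\
        &+\ \frac12\sum_{\text{\rm walls }W}\#\calV_{M'}(F,W)\,.
  \end{split}
 \end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:graph}$]
 We use induction on $k$, with all the other data arbitrary.
 When $k=0$, the set $M$ is open in $\R^m$.
 A non-degenerate real zero is an isolated complex zero, so B\'ezout's Theorem gives the bound.

 Let $k\geq1$.
 It suffices to bound each integer $N$ as in Lemma~\ref{L:Rolle}.
 Subtracting constants from the $F_r$ affects neither the hypotheses nor the claimed bound, so we
 may assume~\eqref{Eq:degJ} and~\eqref{Eq:Rolle}.
 Set
 \[
    \zeta\ :=\ \deg(z_1\dotsb z_q)\qquad\mbox{and}\qquad D\ :=\ h^{k-1}\prod_{r=1}^m\deg F_r\,.
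 \]
 Both have non-negative coefficients.
 By~\eqref{Eq:degJ} we have $\deg(J-\varepsilon)\leq sh-\zeta$.
 Hence the system $(F,J-\varepsilon)$ on $M'$ satisfies (i)--(iii) with $2s$ in place of $s$,
 and by induction
 \[
    \#\calV_{M'}(F,J-\varepsilon)\ \leq\ B_{k-1}(2s)\,\langle(sh-\zeta)D\rangle\,.
 \]

 Every other system in~\eqref{Eq:Rolle} has the form $(F,v-\lambda)$, where $\lambda$ is a
 constant and $v$ is $y_k$, some $u_i$, or some $z_j$.
 Its non-degenerate zeroes on $M'$ are those of $F|_{v=\lambda}$ on the monomial graph of
 codimension $k{-}1$ obtained from $M'$ by fixing $v$ at $\lambda$.
 This substitution raises no degree and preserves (i) for $y_1,\dotsc,y_{k-1}$, so the hypotheses
 hold with the same $h$ and $s$.
 Deleting $v$ from its block replaces the coefficient $\langle Q\rangle$ by
 $\langle(\deg v)Q\rangle$.
 Thus, by induction,
 \[
    \#\calV_{M'}(F,v-\lambda)\ \leq\ B_{k-1}(s)\,\langle(\deg v)D\rangle\,.
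 \]
 By (ii), the sum of these forms $\deg v$, with the weights they have in~\eqref{Eq:Rolle}, is
 \[
    (|S|-1)\deg y_k\ +\ |S|\deg(u_1\dotsb u_p)\ +\ \zeta\ \ \leq\ \ ch+\zeta\,.
 \]
 Therefore
 \[
    N\ \leq\ B_{k-1}(2s)\,\langle(sh-\zeta)D\rangle\ +\ B_{k-1}(s)\,\langle(ch+\zeta)D\rangle\,.
 \]
 Since $B_{k-1}(s)\leq B_{k-1}(2s)$, the two terms involving $\zeta$ have a non-positive sum.
 By~\eqref{Eq:recursion}, the other two add up to $B_k(s)\langle hD\rangle$, as required.
\end{proof}

It remains to prove Lemma~\ref{L:Rolle}, which is done in Section~\ref{S:Rolle}, and
Lemma~\ref{L:estimate}, which is done in Section~\ref{S:estimate}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma~\ref{L:Rolle}}\label{S:Rolle}

By the Inverse Function Theorem, $F-\eta$ has at least $N$ non-degenerate zeroes on $M$ for
every small $\eta\in\R^m$.
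By Sard's Theorem, we may take $\eta$ to be a regular value of $F|_{M'}$.
Replace $F$ by $F-\eta$.
Then the zero set $C$ of $F$ in $M'$ is a smooth curve, and it contains a set
$P\subset\calV_M(F)$ of $N$ points.

Set $\varphi:=y_k/\mu_k(u)$, so that $M$ is the subset of $M'$ where $\varphi\in S$.
The functions $\log|u_i|$, $z_j$, and $\varphi$ are coordinates on each component of $M'$.
There each of $y_1,\dotsc,y_{k-1}$ is a constant multiple of the corresponding $\mu_j(u)$,
and $y_k=\varphi\mu_k(u)$.
So in these coordinates, differentiation with respect to $\log|u_i|$ acts on polynomials as the
operator
\[
   \theta_i\ :=\ u_i\frac{\partial}{\partial u_i}
       +\sum_{j=1}^k\alpha_{j,i}\,y_j\frac{\partial}{\partial y_j}\,.
\]
The Jacobian determinant of $F$ with respect to the $m$ coordinates other than $\varphi$ is
therefore the polynomial
\[
   J\ :=\ \det\Bigl(\theta_1F,\dotsc,\theta_pF,\
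        \frac{\partial F}{\partial z_1},\dotsc,\frac{\partial F}{\partial z_q}\Bigr)\,.
\]
On $M$ this is the Jacobian determinant of $F|_M$, so $J$ is non-zero at each point of $P$.
The operators $\theta_i$ and $z_j\,\partial/\partial z_j$ multiply each monomial by a constant.
Thus $z_1\dotsb z_qJ$ is a non-zero determinant whose entries in row $r$ have multidegree at
most $\deg F_r$, and this proves~\eqref{Eq:degJ}.
Moreover, the signed maximal minors of the $m\times(m{+}1)$ Jacobian matrix of $F|_{M'}$ form a
nowhere vanishing tangent vector field on $C$, and the derivative of $\varphi$ along this field
is $J$.

Each component of $C$ is diffeomorphic to a circle or a line.
The points of $P$ cut the components that contain them into disjoint open arcs.
An arc is a {\sl segment} if both of its ends lie in $P$ (they may coincide), and otherwise it
is a {\sl ray}.
Two ends of arcs meet at each point of $P$, so
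\begin{equation}\label{Eq:arcs}
   N\ =\ \#\{\mbox{segments}\}\ +\ \tfrac12\,\#\{\mbox{rays}\}\,.
\end{equation}

Consider a segment.
Suppose first that $\varphi$ has the same value at its two ends.
As $J\neq0$ on $P$, the function $\varphi$ is not constant on the segment, so its derivative $J$
takes both signs there.
Hence $J-\varepsilon$ has a zero on the segment for all small $\varepsilon$.
If instead the two values of $\varphi$ differ, then $|S|=2$ and these values are $1$ and $-1$.
Then $y_k$ takes both signs on the segment, and $y_k-\varepsilon$ has a zero there for all small
$\varepsilon$.

Now consider the rays.
Let $K$ be the part of $C$ where
\[
    R^{-1}\leq|u_i|\leq R\qquad\mbox{and}\qquad|z_j|\leq R\qquad\mbox{for all }i,j\,,
\]
with $R$ so large that these inequalities are strict on $P$.
The set $K$ is closed in $\R^{p+k+q}$.
The coordinates $y_1,\dotsc,y_{k-1}$ are bounded on $K$, because $|y_j|=\mu_j(u)$ for $j<k$.
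So is $y_k$, since by (i) it is an affine function of the other variables on $C$.
Thus $K$ is compact.
A ray together with its endpoint is closed in $C$ and is not compact, so it must leave $K$.
Hence some wall has a zero on each ray.

By Sard's Theorem, we may choose the small number $\varepsilon$ and the large number $R$ so that
$J-\varepsilon$, $y_k-\varepsilon$, and all the walls have only simple zeroes on $C$.
A simple zero on $C$ of a polynomial $G$ is a point of $\calV_{M'}(F,G)$.
Since the arcs are disjoint, \eqref{Eq:Rolle} follows from~\eqref{Eq:arcs}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma~\ref{L:estimate}}\label{S:estimate}

The recursion~\eqref{Eq:recursion} gives
\[
   2^lB_l(1)-B_{l+1}(1)\ =\
   \sum_{j=0}^l\tbinom{l}{j}\,c^{l-j}\,2^{\binom{j}{2}}\,(2^l-2^j-c)\,.
\]
Suppose that $2^{l-2}\geq c$, so that $l\geq2$.
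Then $2^l-2^j-c\geq2^{l-2}$ for $j<l$.
Keeping only the last two terms, we see that the sum is at least
\[
   l\,c\,2^{\binom{l-1}{2}}\,2^{l-2}-c\,2^{\binom{l}{2}}
   \ =\ \bigl(\tfrac{l}{2}-1\bigr)\,c\,2^{\binom{l}{2}}\ \geq\ 0\,.
\]
Thus the ratio $B_l(1)/2^{\binom{l}{2}}$ is non-increasing from $l=2$ onwards when $c=1$, and from
$l=4$ onwards when $c=3$.
Starting at $l=0$, its first values are
\[
   1,\ 2,\ \tfrac52\quad\mbox{for }c=1\,,\qquad\mbox{and}\qquad
   1,\ 4,\ \tfrac{17}{2},\ 10,\ \tfrac{457}{64}\quad\mbox{for }c=3\,.
\]
This proves the lemma, and completes the proof of Theorem~\ref{T:main}.\qed

\begin{remark}
 Theorem~\ref{T:graph} also gives the bounds of~\cite{BBS,BS07}.
 Take any system~\eqref{Eq:system} with $l{+}n{+}1$ monomials, divided by one of them so that
 the monomial $1$ occurs.
 If it has a non-degenerate solution, then $n$ of its exponents form a basis of $\R^n$.
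 As in Lemma~\ref{L:reduction}, it becomes a linear system on a monomial graph of dimension $n$
 and codimension $l$.
 With a single block, $h=nt_1$, and $s=1$, we obtain the bound $B_l(1)\,n^l$.
 This is at most $\frac52\cdot2^{\binom{l}{2}}n^l$ for positive solutions, and at most
 $10\cdot2^{\binom{l}{2}}n^l$ for real solutions up to trivial changes of signs.
 The first constant is weaker than that of~\cite{WW26}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{10}

\bibitem{BBS}
D.~J. Bates, F.~Bihan, and F.~Sottile,
\emph{Bounds on the number of real solutions to polynomial equations},
Int. Math. Res. Not. IMRN (2007), no.~23, Art. ID rnm114; arXiv:0706.4134.

\bibitem{Bi26}
F.~Bihan, \emph{Descartes' rule of signs for polynomial systems}, 2026, arXiv:2610.06435.

\bibitem{BS07}
F.~Bihan and F.~Sottile,
\emph{New fewnomial upper bounds from Gale dual polynomial systems},
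Mosc. Math. J. \textbf{7} (2007), no.~3, 387--407.

\bibitem{BS11}
F.~Bihan and F.~Sottile,
\emph{Fewnomial bounds for completely mixed polynomial systems},
Adv. Geom. \textbf{11} (2011), no.~3, 541--556; arXiv:0905.4543.

\bibitem{Kh91}
A.~G. Khovanskii, \emph{Fewnomials}, Translations of Mathematical Monographs, vol.~88,
American Mathematical Society, 1991.

\bibitem{LRW03}
T.-Y. Li, J.~M. Rojas, and X.~Wang,
\emph{Counting real connected components of trinomial curve intersections and $m$-nomial
hypersurfaces}, Discrete Comput. Geom. \textbf{30} (2003), no.~3, 379--414.

\bibitem{LN26}
M.~Lotz and A.~Natarajan,
\emph{Khovanskii's B\'ezout-type theorem for Pfaffian functions: a self-contained proof, and
applications}, 2026, arXiv:2607.29267.

\bibitem{Mi}
J.~W. Milnor, \emph{Topology from the differentiable viewpoint},
University Press of Virginia, 1965.

\bibitem{MS87}
A.~Morgan and A.~Sommese,
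\emph{A homotopy for solving general polynomial systems that respects $m$-homogeneous
structures}, Appl. Math. Comput. \textbf{24} (1987), no.~2, 101--113.

\bibitem{WW26}
M.~Wang and J.~Wang,
\emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp
bivariate five-monomial bound}, 2026, arXiv:2612.11382.

\end{thebibliography}

\end{document}
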